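\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{frontmatter}
\title{Optimal coefficient regularity for time-fractional
advection-diffusion-reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how smooth the coefficients of a linear time-fractional
advection-diffusion-reaction equation of order $\alpha$ must be for the usual
bounds on time derivatives of the solution to hold. The diffusivity may depend
on time, and the initial data need only be square integrable. The $m$th
derivative is controlled in $L_2$ if the coefficients belong in time to the
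Besov class $B^{m-1+\alpha/2}_{\infty,2}$, and in $H^1$ if they belong to
$B^{m-1+\alpha}_{\infty,1}$. No smoothness in space is needed, the constants
stay bounded as $\alpha\to1$, and both indices of each class are optimal. We
also prove an optimal $H^2$ estimate. For bounded measurable coefficients the
problem is well posed, and in two or more dimensions the usual gradient bound
holds for all such coefficients exactly when $\alpha\le2/3$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
We study the time-fractional PDE
\begin{equation}\label{pde}
\partial_tu-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u
-\vec F\partial_t^{1-\alpha}u-\vec Gu\bigr)+a\partial_t^{1-\alpha}u+bu
=g+\nabla\cdot\vec h
\end{equation}
in $\Omega\times(0,T]$, with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Such
equations model subdiffusion under forces that vary in space and
time~\cite{HLS}. Error bounds for their discretizations rest on estimates of the
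form
\begin{equation}\label{goal}
\|\partial_t^mu\|+t^{\alpha/2}\|\partial_t^m\nabla u\|
+t^{-\alpha}\|\partial_t^{m-\alpha}u\|
+t^{-\alpha/2}\|\partial_t^{m-\alpha}\nabla u\|\le Ct^{-m}\E(t),
\end{equation}
where $\|\cdot\|$ is the norm in $L_2(\Omega)$ and $\E$ measures the data.
McLean, Mustapha, Ali and Knio~\cite[Corollary~10]{MMAK} proved \eqref{goal} as
an a priori estimate. They took $\vec h=0$, with $\kappa$ symmetric and
independent of~$t$, and assumed
\[
\vec F,\vec G\in C^{m+1}\bigl([0,T];W^1_\infty(\Omega)^d\bigr),\qquad
a,b\in C^m\bigl([0,T];L_\infty(\Omega)\bigr).
\]
Our aim is to find the least smoothness under which these derivatives exist and
satisfy~\eqref{goal}.

Throughout, $0<\alpha<1$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain.
All five coefficients are real, bounded and measurable on
$\Omega\times(0,T)$. The matrix $\kappa(x,t)$ need not be symmetric, but
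satisfies $\kappa\xi\cdot\xi\ge\kappa_0|\xi|^2$ with $\kappa_0>0$. We assume that
$u_0\in L_2(\Omega)$ and, for some $M\ge0$ and $\eta>0$, that
\[
\|g(t)\|+t^{-\alpha/2}\|\vec h(t)\|\le Mt^{\eta-1}.
\]
We put $\E(t)=\|u_0\|+Mt^\eta$. Let $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$,
let $\I^\beta w=\omega_\beta*w$ be the fractional integral, and let
$\partial_t^{m-\beta}=\partial_t^m\I^\beta$. Define
\[
\A(t)w=-\nabla\cdot(\kappa\nabla w-\vec Fw)+aw,\qquad
\B(t)w=\nabla\cdot(\vec Gw)+bw.
\]
We call $u$ a \emph{weak solution} if $u=\I^{1-\alpha}v$ for a function
$v:(0,T)\to H^1_0(\Omega)$ with $\int_0^Tt^{1-\alpha}\|\nabla v\|^2dt<\infty$, and
\begin{equation}\label{weak}
u+\I^1(\A v+\B u)=u_0+\I^1(g+\nabla\cdot\vec h)\quad\text{in $H^{-1}(\Omega)$.}
\end{equation}
Thus $v=\partial_t^{1-\alpha}u$ and $u'=\partial_t^\alpha v$. Under the hypotheses
of~\cite{MMAK}, an integration by parts turns \eqref{weak} into the formulation
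used there. Our first result needs no continuity of the coefficients.

\begin{theorem}\label{thm:exist}
There is a unique weak solution, and it has the following properties.
\begin{enumerate}
\item $u\in C([0,T];L_2(\Omega))$ and, for $0<t\le T$,
\[
\|u(t)\|^2+\int_0^ts^{1-\alpha}\bigl(\|\nabla v(s)\|^2
+t^{-\alpha}\|v(s)\|^2\bigr)\,ds\le C\E(t)^2.
\]
\item If $\alpha\le2/3$, or if $\kappa$ is symmetric and independent of~$t$, then
$t^{\alpha/2}\|\nabla u(t)\|\le C\E(t)$ for $0<t\le T$.
\end{enumerate}
\end{theorem}

Well-posedness with $\vec F,\vec G\in C^2([0,T];W^1_\infty)$ was shown
in~\cite{MMAK0}. For the Fokker--Planck case, with constant diffusivity,
Le, McLean and Stynes~\cite{LMS} studied regularity for smooth drifts, and
Fritz~\cite{Fritz} obtained weak solutions for bounded drifts and
$u_0\in H^1_0(\Omega)$. McLean and Mustapha~\cite{MM} proved stability of Galerkin
approximations uniformly in~$\alpha$. The Caputo equation
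$\partial_t^\alpha(u-u_0)+\A(t)u=f$ is a different problem when $\A$ depends
on~$t$. It has been studied with rough coefficients
in~\cite{Zacher,DK,CR,HLZ}. Jin, Li and Zhou~\cite{JLZ} estimate $m$ time
derivatives of its solution from $m+1$ time derivatives of a spatially Lipschitz
diffusivity. For $\alpha=1$, a threshold of one half derivative is familiar from
Lions' problem on maximal regularity; see \cite{HO,AE} for positive results and
\cite{Fackler,BMV,Niebel} for counterexamples.

Section~\ref{sec:prelim} collects facts about Mittag--Leffler kernels and Besov
spaces. In Sections \ref{sec:reg} and~\ref{sec:more} we prove
Theorem~\ref{thm:exist} and then, for every $m\ge1$, the following bounds
(Theorems \ref{thm:main} and~\ref{thm:H2}).
\[
\begin{array}{ll}
\text{Estimate}&\text{Class of $\kappa$, $\vec F$, $\vec G$}\\[2pt]
\|\partial_t^mu\|\le Ct^{-m}\E(t)
 &B^{m-1+\alpha/2}_{\infty,2}\bigl((0,T);L_\infty(\Omega)\bigr)\\[3pt]
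\|\partial_t^m\nabla u\|\le Ct^{-m-\alpha/2}\E(t)
 &B^{m-1+\alpha}_{\infty,1}\bigl((0,T);L_\infty(\Omega)\bigr)\\[3pt]
\|\partial_t^mu\|_{H^2(\Omega)}\le Ct^{-m-\alpha}\E(t)\quad
 &B^{m-1+\alpha}_{\infty,1}\bigl((0,T);W^1_\infty(\Omega)\bigr)
\end{array}
\]
Here $a$ and $b$ have the same time regularity, with values in $L_\infty(\Omega)$,
and the last line requires $\Omega$ to be convex or $C^{1,1}$. The first class
also suffices for the two fractional terms in~\eqref{goal}. Thus the
diffusivity may depend on time, the drifts need $2-\alpha$ fewer time derivatives
than in~\cite{MMAK}, and \eqref{goal} needs no spatial derivatives of the
coefficients. Theorem~\ref{thm:mu} treats smoother initial data.

Section~\ref{sec:sharp} shows that these results are optimal. Each line of the
table fails if the last Besov index is increased, and hence also if the
smoothness index is decreased. For $d\ge2$, the number $2/3$ in
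Theorem~\ref{thm:exist} cannot be increased. We do not determine the
corresponding threshold for $d=1$, and we do not claim that the hypotheses on
$a$, $b$ and $g$ are optimal. The Appendix contains two technical lemmas.

\section{Preliminaries and notations}\label{sec:prelim}
The generic constant $C$ may depend on $\Omega$, $T$, $m$, $\kappa_0$, the norms of
the coefficients in the spaces assumed, and $\eta$ (locally uniformly). It
depends on $\alpha$ only through a positive lower bound, except in part~2 of
Theorem~\ref{thm:exist}, Corollary~\ref{cor} and Section~\ref{sec:sharp}.

For $\lambda>0$, put $e_\lambda(t)=E_\alpha(-\lambda t^\alpha)$ and
$K_\lambda=-e_\lambda'$, where $E_\alpha$ is the Mittag--Leffler function. Since
$e_\lambda$ is completely monotone~\cite{Pollard}, we have $0<e_\lambda\le1$, and
$K_\lambda$ is positive and decreasing with $\int_0^\infty K_\lambda=1$. Laplace
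transformation gives
\[
\I^{1-\alpha}K_\lambda=\lambda e_\lambda,\qquad
\lambda\I^\alpha e_\lambda=1-e_\lambda,\qquad
\I^\alpha K_\lambda=\omega_\alpha-K_\lambda/\lambda.
\]
Hence
\begin{equation}\label{ML}
K_\lambda\le\min(\lambda\omega_\alpha,1/t),\qquad
K_\lambda*\omega_\alpha\le\omega_\alpha,\qquad
\lambda e_\lambda*\omega_\alpha\le1.
\end{equation}

\begin{lemma}\label{lem:c}
Let $c_\beta=\sup_{\lambda,t>0}(K_\lambda*\omega_\beta)(t)/\omega_\beta(t)$ for
$0<\beta\le1$. Then $c_\beta<\infty$, and $c_\beta\le1$ if $\beta\ge\alpha$. If
$\alpha\le2/3$, then $c_{(2-\epsilon)/3}\le7^\epsilon$ for $0<\epsilon<1$.
\end{lemma}
\begin{proof}
For $\beta>\alpha$, convolve the second inequality in \eqref{ML} with
$\omega_{\beta-\alpha}$. For any $\beta$, split the convolution at $t/2$ and use
$\int K_\lambda=1$ and $K_\lambda\le1/t$ to get
$c_\beta\le2^{1-\beta}(1+1/\beta)$. In particular $c_{1/3}\le7$. H\"older's
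inequality gives $c_{(2-\epsilon)/3}\le c_{2/3}^{1-\epsilon}c_{1/3}^\epsilon$.
\end{proof}

The fractional Gronwall inequality is used in the following form, which follows
by iteration.

\begin{lemma}[{cf.\ \cite[Lemma 7.1.1]{Henry}}]\label{lem:gron}
Let $0\le\mathsf q\in L_1(0,T)$, let $\mathsf a\ge0$ be nondecreasing and let
$\beta>0$. If $\mathsf q\le\omega_\beta\mathsf a+C\I^\alpha\mathsf q$ a.e., then
$\mathsf q\le\mathsf a\sum_{j\ge0}C^j\omega_{\beta+j\alpha}\le C'\omega_\beta\mathsf a$ a.e.
\end{lemma}

Let $\Lambda$ be a symmetric, time-independent, uniformly elliptic operator in
divergence form, with Dirichlet eigenvalues $\lambda_n$. A subscript $n$ on a
function denotes its coefficient in the orthonormal eigenbasis, and we abbreviate
$K_n=K_{\lambda_n}$ and $e_n=e_{\lambda_n}$. We give $V=H^1_0(\Omega)$ and its dual
the norms $\|w\|_V^2=\sum\lambda_nw_n^2$ and
$\|f\|_{V'}^2=\sum f_n^2/\lambda_n$. For $f:(0,T)\to V'$, write
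\[
\Phi_n=\frac{f_n^2}{\lambda_n\omega_\alpha},\qquad
\Phi=\sum_n\Phi_n=\frac{\|f\|_{V'}^2}{\omega_\alpha}.
\]

\begin{lemma}\label{lem:const}
If $\Phi\in L_1(0,T)$, then the problem $u'+\Lambda v=g+f$, $u(0)=u_0$, has a
unique weak solution $u=u^0+u^f$, $v=v^0+v^f$. Here $u^0$ corresponds to the data
$(u_0,g)$ and $u^f$ to~$f$. Both belong to $C([0,T];L_2(\Omega))$, and
\begin{gather}
\frac{\|v^f\|_V^2}{\omega_\alpha}\le\sum_nK_n*\Phi_n,\qquad
\frac{\|v^f\|^2}{\omega_\alpha}\le\I^\alpha\Phi,\qquad
\|u^f\|^2\le\I^1\Phi,\label{vf}\\
\frac{\|v^0\|_V^2}{\omega_\alpha}\le2\sum_nK_nu_{0,n}^2+CM^2t^{2\eta-1},\qquad
\frac{\|v^0\|}{\omega_\alpha}+\|u^0\|\le C\E.\label{v0}
\end{gather}
\end{lemma}
\begin{proof}
Each coefficient solves a scalar Volterra equation, whose unique solution is
given by
\[
u_n=e_nu_{0,n}+e_n*(g_n+f_n),\qquad
\lambda_nv_n=K_nu_{0,n}+K_n*(g_n+f_n).
\]
By the Cauchy--Schwarz inequality and \eqref{ML},
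\begin{align*}
(K_n*f_n)^2&\le(K_n*\omega_\alpha)(K_n*\lambda_n\Phi_n)
\le\lambda_n\omega_\alpha\,(K_n*\Phi_n),\\
(e_n*f_n)^2&\le(e_n*\omega_\alpha)(e_n*\lambda_n\Phi_n)\le\I^1\Phi_n.
\end{align*}
These inequalities and $K_n\le\lambda_n\omega_\alpha$ give \eqref{vf}. For
\eqref{v0}, use $K_n^2\le\lambda_n\omega_\alpha K_n$ for the initial data. For the
source, use Minkowski's inequality and
$\lambda_n^{-1/2}K_n\le(\omega_\alpha/t)^{1/2}$. The second bound in \eqref{v0}
follows from $K_n\le\lambda_n\omega_\alpha$ and $e_n\le1$. Finally, each $u_n$ is
continuous and $\sum_n\sup_tu_n^2<\infty$.
\end{proof}

We next recall Besov spaces in the time variable. Fix a smooth even function
$\phi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $S_k$ be the
Fourier multiplier with symbol $\phi(2^{-k}\xi)$, and put $\Delta_0=S_0$ and
$\Delta_k=S_k-S_{k-1}$. For a Banach space $X$, the norm in $B^s_{p,q}(\R;X)$ is
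the $\ell_q$ norm of the sequence $2^{ks}\|\Delta_kw\|_{L_p(\R;X)}$. Spaces on
intervals are defined by restriction. For $0<\theta<1$, membership of
$B^{m-1+\theta}_{\infty,q}$ means that $w\in C^{m-1}$ and that the modulus of
continuity $\varpi$ of $w^{(m-1)}$ satisfies
\[
\int_0^1\bigl(r^{-\theta}\varpi(r)\bigr)^q\,\frac{dr}{r}<\infty.
\]
We use the following standard facts~\cite{Amann}, \cite[Chapter~14]{HNVW}.
\begin{itemize}
\item $B^s_{p,\infty}\subset B^{s'}_{p,1}$ for $s'<s$. For integers $j\ge0$,
$B^j_{\infty,1}\subset C^j$ and $W^j_p\subset B^j_{p,\infty}$.
\item $B^s_{p,q}\subset L_{\tilde p}$ if $\tilde p\ge p$ and $s>1/p-1/\tilde p$.
\item $w\in B^{s+1}_{p,q}$ if and only if $w,w'\in B^s_{p,q}$. A Fourier multiplier
with a smooth symbol of order $-\beta$ maps $B^s_{p,q}$ to $B^{s+\beta}_{p,q}$.
\item For $0<s\le\gamma$, pointwise multiplication maps
$B^\gamma_{\infty,q}\times B^s_{p,q}$ to $B^s_{p,q}$.
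\item For $\gamma>0$, the dilations $w\mapsto w(\tau\,\cdot)$ with $0<\tau\le T$ are
uniformly bounded on $B^\gamma_{\infty,q}$.
\end{itemize}

The next lemma accounts for the index $q=2$ in our $L_2$ estimate.

\begin{lemma}\label{lem:trace}
Let $X_1\subset L_2(\Omega)\subset X_0=X_1'$ be a Gelfand triple and let $\theta>0$.
Then $B^{-\theta}_{\infty,2}(\R;X_1)\cap B^\theta_{\infty,2}(\R;X_0)$ embeds in the
space of bounded continuous functions $\R\to L_2(\Omega)$.
\end{lemma}
\begin{proof}
For $z$ in the intersection, the numbers
\[
c_k=2^{-k\theta}\|\Delta_kz\|_{L_\infty(X_1)}
+2^{k\theta}\|\Delta_kz\|_{L_\infty(X_0)}
\]
are square summable. By duality,
$|\ip{\Delta_jz(t),\Delta_kz(t)}|\le2^{-|j-k|\theta}c_jc_k$. Therefore
$\|\sum_{k=i}^l\Delta_kz(t)\|^2\le C\sum_{k=i}^lc_k^2$, uniformly in~$t$.
\end{proof}

\section{Regularity of the weak solution}\label{sec:reg}
We begin with measurable coefficients. As in Meyers' argument for elliptic
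equations~\cite{Meyers}, we regard $\kappa$ as a perturbation of a large multiple
of the identity.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $L=\|\kappa\|_\infty^2/\kappa_0$, where the matrix norm is the operator norm.
Then $|\xi-L^{-1}\kappa\xi|\le\theta|\xi|$ with $\theta^2=1-\kappa_0/L<1$. Take
$\Lambda=-L\Delta$ and put $P(u,v)=\Lambda v-\A v-\B u$, so that
\[
\|P(u,v)\|_{V'}\le\theta\|v\|_V+C(\|v\|+\|u\|).
\]
If $\kappa$ is symmetric and independent of $t$, we may instead take
$\Lambda=-\nabla\cdot(\kappa\nabla\,\cdot)$, and then $\theta=0$.

By Lemma~\ref{lem:const}, weak solutions correspond to solutions $f$, with
$\Phi\in L_1$, of
\begin{equation}\label{fix}
f=P(u^f,v^f)+P(u^0,v^0)+\nabla\cdot\vec h.
\end{equation}
Indeed, every weak solution satisfies
$\|u\|^2\le\I^{1-\alpha}(\|v\|^2/\omega_\alpha)$ by the Cauchy--Schwarz inequality,
so $f=P(u,v)+\nabla\cdot\vec h$ has $\Phi\in L_1$.

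Fix any $\theta_1\in(\theta^2,1)$. From \eqref{vf},
\[
\|P(u^f,v^f)\|_{V'}^2/\omega_\alpha
\le\theta_1\sum_nK_n*\Phi_n+C\I^\alpha\Phi.
\]
The integral of the right side against $e^{-\sigma t}$ is at most
$(\theta_1+C\sigma^{-\alpha})\int_0^Te^{-\sigma t}\Phi\,dt$. For large $\sigma$ the
right side of \eqref{fix} is therefore a contraction. This proves existence,
uniqueness and continuity.

By \eqref{vf} and \eqref{v0}, the solution of \eqref{fix} satisfies
\[
\Phi\le\theta_1\sum_nK_n*\Phi_n+C\I^\alpha\Phi
+C\Bigl(\sum_nK_nu_{0,n}^2+\|u_0\|^2+M^2t^{2\eta-1}\Bigr).
\]
Let $0<\beta\le1$ be such that $\theta_1c_\beta<1$, and apply $\I^\beta$. The
function $\mathsf q=\I^\beta\Phi$ is integrable, so it is finite a.e., and
\[
(1-\theta_1c_\beta)\mathsf q\le C\I^\alpha\mathsf q+C\omega_\beta\E^2.
\]
Lemma~\ref{lem:gron}, \eqref{vf} and \eqref{v0} now give
\begin{equation}\label{morrey}
\I^\beta\Phi+\I^\beta\bigl(\|v\|_V^2/\omega_\alpha\bigr)\le Ct^{\beta-1}\E(t)^2
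\quad\text{a.e.}
\end{equation}
The choice $\beta=1$ is always allowed. Together with \eqref{vf} and \eqref{v0},
it proves part~1.

For part~2 we need an allowed $\beta$ with $2\alpha+\beta<2$. If $\alpha\le2/3$,
take $\beta=(2-\epsilon)/3$ with $7^\epsilon\theta_1<1$ and use
Lemma~\ref{lem:c}. If $\theta=0$, take $\beta=1-\alpha$ and choose $\theta_1$ small.
In either case, \eqref{morrey} yields
\[
\|u(t)\|_V^2\le\I^\beta\bigl(\|v\|_V^2/\omega_\alpha\bigr)(t)
\int_0^t\frac{\omega_{1-\alpha}(t-s)^2}{\omega_\beta(t-s)}\,\omega_\alpha(s)\,ds
\le Ct^{\beta-1}\E(t)^2\,t^{1-\alpha-\beta}
\]
for a.e.~$t$. The bound extends to every $t$ because $u$ is continuous in
$L_2(\Omega)$.
\end{proof}

Derivative estimates will follow by rescaling the next lemma. Freezing the
coefficients at one time is a standard device~\cite{HO,JLZ}. Here it is done
separately at each temporal frequency. Let $J=(1/2,2)$.

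\begin{lemma}\label{lem:int}
Let $X_1\subset X_{1/2}\subset X_0$ be complex Hilbert spaces with
$\|w\|_{X_{1/2}}^2\le C_0\|w\|_{X_0}\|w\|_{X_1}$. Let $\gamma>0$ and
\[
\A\in B^\gamma_{\infty,q}\bigl(J;\mathcal L(X_1,X_0)\bigr),\qquad
\B\in B^\gamma_{\infty,q}\bigl(J;\mathcal L(X_{1/2},X_0)\bigr).
\]
Suppose that $C_0$ bounds these two norms and the norms of the embeddings, and
that
\begin{equation}\label{res}
\bigl\|\bigl((i\xi)^\alpha+\A(t)\bigr)^{-1}\bigr\|_{X_0\to X_1}\le C_0
\quad\text{for $t\in J$ and $|\xi|\ge C_0$.}
\end{equation}
Let $u=\I^{1-\alpha}v$ satisfy $u'+\A v+\B u=f$ on $J$, and assume that
\[
D=\|v\|_{L_1((0,2);X_0)}+\|\I^1v\|_{L_\infty((0,2);X_1)}+\|v\|_{L_2(J;X_1)}
+\|f\|_{B^\gamma_{\infty,q}(J;X_0)}<\infty.
\]
Then, on every interval $J'\Subset J$,
\[
\|v\|_{B^\gamma_{\infty,q}(J';X_1)}+\|u\|_{B^{\gamma+1-\alpha}_{\infty,q}(J';X_1)}
+\|u\|_{B^{\gamma+1}_{\infty,q}(J';X_0)}\le CD.
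\]
The constant depends only on $C_0$, $J'$ and a compact subset of $(0,\infty)$
containing~$\gamma$.
\end{lemma}
\begin{proof}
In this proof, ``locally in'' a space means with norm at most $CD$ on each
$J'\Subset J$. Write $Z^s_p=B^s_{p,q}$ for $s>0$ and $Z^0_p=L_p$, and let
$\epsilon=\min(\gamma,1)/4$. We claim that, for $2\le p\le\infty$ and
$s\in\{0\}\cup[\epsilon,\gamma]$,
\begin{equation}\label{step}
\text{$v$ locally in $Z^s_p(X_1)$}\ \Longrightarrow\
\text{$v$ locally in $Z^{s'}_p(X_1)$},\qquad s'=\min(s+\epsilon,\gamma).
\end{equation}

Assume the left side. By Lemma~\ref{lem:I}, $u$ is locally in $Z^s_p(X_1)$, and so
$u'=f-\A v-\B u$ is locally in $Z^s_p(X_0)$. Applying the interpolation
inequality to each dyadic block shows that $u$ is locally in
$B^{s+1/2}_{p,\infty}(X_{1/2})\subset Z^{s'}_p(X_{1/2})$. Let
$\chi\in C_c^\infty(J)$ and $w=\chi v$, and extend $\A$ to $\R$ in its Besov class.
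By Lemma~\ref{lem:leib} with $n>\gamma+1$,
\[
\partial_t^\alpha w+\A w=f_1:=\chi(f-\B u)
+\sum_{j=1}^n\binom\alpha j\chi^{(j)}\I^{j-1}u+Rv\quad\text{on $\R$,}
\]
and $\|f_1\|_{Z^{s'}_p(\R;X_0)}\le CD$.

Fix $t\in J$ and let $\mathcal R(\xi)=((i\xi)^\alpha+\A(t))^{-1}$. The identity
$(i\xi)^\alpha\mathcal R=1-\A(t)\mathcal R$ gives
$\|\mathcal R\|_{X_0\to X_0}\le C|\xi|^{-\alpha}$. Differentiating, we find that
$\|\partial_\xi^j\mathcal R\|_{X_0\to X_1}\le C|\xi|^{-j}$ for $|\xi|\ge C_0$. Let
$k\ge3$ satisfy $2^{k-1}>C_0$, and let $\mathcal K$ be the inverse Fourier
transform of $\mathcal R$ times the symbol of $\Delta_k$. Then
\[
\|\mathcal K(r)\|_{X_0\to X_1}\le C2^k(1+2^k|r|)^{-2},
\]
uniformly in $t$, and
\[
\Delta_kw(t)=\int_\R\mathcal K(t-r)
\bigl[f_1(r)+\bigl(\A(t)-\A(r)\bigr)w(r)\bigr]\,dr.
\]
Split $w=S_{k-3}w+(w-S_{k-3}w)$ on the right. By Fourier support,
$\mathcal K*(\A(t)S_{k-3}w)=0$, and only the blocks $\Delta_j\A$ with $|j-k|\le3$
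contribute to $\mathcal K*(\A S_{k-3}w)$. For the remaining part, use
$\|\A(t)-\A(r)\|\le C|t-r|^{2\epsilon}$. Young's inequality then gives
\begin{multline*}
\|\Delta_kw\|_{L_p(J;X_1)}\le C\sum_{|j-k|\le3}\Bigl(\|\Delta_jf_1\|_{L_p(X_0)}
+\|\Delta_j\A\|_{L_\infty}\|w\|_{L_p(X_1)}\Bigr)\\
+C2^{-2\epsilon k}\|w-S_{k-3}w\|_{L_p(X_1)}.
\end{multline*}
The last term is at most $CD2^{-(s+2\epsilon)k}$. Outside $J$, the norm of
$\Delta_kw$ decays faster than any power of $2^{-k}$, because $w$ is compactly
supported in~$J$. The finitely many remaining blocks are bounded by
$C\|w\|_{L_p}$. Multiplying by $2^{ks'}$ and taking the $\ell_q$ norm
proves~\eqref{step}.

Start from $s=0$ and $p=2$. Since $Z^\epsilon_p\subset L_{\tilde p}$ for
$1/\tilde p=\max(1/p-\epsilon/2,0)$, finitely many applications of \eqref{step}
reach $p=\infty$. Finitely many more reach $s=\gamma$. The bounds for $u$ follow
from Lemma~\ref{lem:I} and the equation.
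\end{proof}

We say that \emph{hypothesis $H(\gamma,q)$} holds if $\kappa$, $\vec F$, $\vec G$,
$a$ and $b$ belong to $B^\gamma_{\infty,q}((0,T);L_\infty(\Omega))$ and, for
$0<\tau\le T$,
\[
\|g(\tau\,\cdot)\|_{B^\gamma_{\infty,q}((1/4,1);L_2)}
+\tau^{-\alpha/2}\|\vec h(\tau\,\cdot)\|_{B^\gamma_{\infty,q}((1/4,1);L_2)}
\le M\tau^{\eta-1}.
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $0<t\le T$.
\begin{enumerate}
\item Under $H(m-1+\alpha/2,2)$, we have $u\in C^m((0,T];L_2(\Omega))$ and
$u,v\in C^{m-1}((0,T];H^1_0(\Omega))$, with
\begin{gather*}
\|\partial_t^mu\|+t^{-\alpha}\|\partial_t^{m-\alpha}u\|
+t^{-\alpha/2}\|\partial_t^{m-\alpha}\nabla u\|\le Ct^{-m}\E(t),\\
t^{\alpha/2}\|\partial_t^j\nabla u\|\le Ct^{-j}\E(t)\quad\text{for $0\le j\le m-1$.}
\end{gather*}
\item Under $H(m-1+\alpha,1)$, we also have $u\in C^m((0,T];H^1_0(\Omega))$, and the
last estimate holds for $j=m$.
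\end{enumerate}
\end{theorem}
\begin{proof}
Let $H(\gamma,q)$ be the hypothesis in force. Extend the coefficients and sources
to $(0,2T)$, keeping the hypothesis with a larger constant. Ellipticity can be
preserved: the extension of $\kappa$ is H\"older continuous, hence elliptic near
$t=T$, and a cutoff joins it to the identity matrix. By uniqueness, the solution
on $(0,T]$ is unchanged.

Fix $\tau\in(0,T]$ and put $\hat u(t)=u(\tau t)$ and
$\hat v(t)=\tau^{1-\alpha}v(\tau t)$. Then $\hat u=\I^{1-\alpha}\hat v$ and
$\hat u'+\hat\A\hat v+\hat\B\hat u=\hat f$, where
\[
\hat\A(t)=\tau^\alpha\A(\tau t),\qquad\hat\B(t)=\tau\B(\tau t),\qquad
\hat f(t)=\tau(g+\nabla\cdot\vec h)(\tau t).
\]
Take $X_1=H^1_0(\Omega)$ with $\|w\|_{X_1}^2=\|w\|^2+\tau^\alpha\|\nabla w\|^2$, and let
$X_{1/2}=L_2(\Omega)$ and $X_0=X_1'$. The Besov norms of $\hat\A$ and $\hat\B$
required in Lemma~\ref{lem:int} are bounded independently of~$\tau$, and the norm
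of $\hat f$ is at most $CM\tau^\eta$.

To check \eqref{res}, let $\mathfrak b(w)=(i\xi)^\alpha\|w\|^2+\ip{\hat\A(t)w,w}$.
Then
\begin{align*}
\operatorname{Re}\mathfrak b(w)&\ge c\|w\|_{X_1}^2-C\|w\|^2,\\
\operatorname{sgn}(\xi)\operatorname{Im}\mathfrak b(w)
&\ge\sin(\pi\alpha/2)|\xi|^\alpha\|w\|^2-C\|w\|_{X_1}^2.
\end{align*}
Adding a small multiple of the second inequality to the first gives
\begin{equation}\label{coer}
|\mathfrak b(w)|\ge c\bigl(\|w\|_{X_1}^2+|\xi|^\alpha\|w\|^2\bigr)
\quad\text{for $|\xi|\ge C$.}
\end{equation}
Thus \eqref{res} follows from the Lax--Milgram lemma.

Part~1 of Theorem~\ref{thm:exist}, at time $2\tau$, shows that
$\int_0^2t^{1-\alpha}\|\hat v\|_{X_1}^2dt\le C\E(\tau)^2$. This bounds $\hat v$ in
$L_2(J;X_1)$ and in $L_1((0,2);X_1)$, so $D\le C\E(\tau)$. Lemma~\ref{lem:int}
therefore bounds, near $t=1$ and by $C\E(\tau)$, the norms of
\[
\hat v\in B^\gamma_{\infty,q}(X_1)\quad\text{and}\quad
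\hat u\in B^{\gamma+1-\alpha}_{\infty,q}(X_1)\cap B^{\gamma+1}_{\infty,q}(X_0).
\]
In case~1, it follows that $\hat u,\hat v\in C^{m-1}(X_1)$. Moreover, for a cutoff
$\chi$ equal to one near $t=1$,
\[
\partial_t^m(\chi\hat u)\in B^{-\alpha/2}_{\infty,2}(X_1)\cap B^{\alpha/2}_{\infty,2}(X_0),
\]
so $\hat u\in C^m(L_2)$ by Lemma~\ref{lem:trace}. In case~2, we have
$\hat u\in B^m_{\infty,1}(X_1)\subset C^m(X_1)$. To finish, use
\[
\hat u^{(j)}(1)=\tau^ju^{(j)}(\tau),\qquad
\hat v^{(m-1)}(1)=\tau^{m-\alpha}(\partial_t^{m-\alpha}u)(\tau).\qedhere
\]
\end{proof}

The embedding of H\"older spaces in Besov spaces gives a simpler sufficient
condition, which contains \cite[Corollary~10]{MMAK}.

\begin{corollary}\label{cor}
Suppose that the five coefficients belong to $C^{m-1}([0,T];L_\infty(\Omega))$ and
that their $(m-1)$th derivatives are H\"older continuous in time with an exponent
greater than~$\alpha$. If $\vec h=0$ and $\|g^{(j)}(t)\|\le Mt^{\eta-1-j}$ for
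$0\le j\le m$, then \eqref{goal} holds.
\end{corollary}

\section{More regular initial data}\label{sec:more}
We say that \emph{$H^+(\gamma,q)$} holds if, in addition to $H(\gamma,q)$, the
domain is convex or $C^{1,1}$, $\vec h=0$, and
$\kappa,\vec F,\vec G\in B^\gamma_{\infty,q}((0,T);W^1_\infty(\Omega))$. Then, uniformly
in $t$,
\begin{equation}\label{ell}
\|w\|_{H^2(\Omega)}\le C\|\nabla\cdot(\kappa(t)\nabla w)\|
\quad\text{for $w\in H^1_0(\Omega)$,}
\end{equation}
whenever the right side is finite~\cite[Theorems 2.2.2.3 and 3.2.1.2]{Grisvard}.
The skew-symmetric part of $\kappa$ contributes only a first-order term here. We
first keep $u_0$ in $L_2(\Omega)$.

\begin{theorem}\label{thm:H2}
Under $H^+(m-1+\alpha,1)$ with $m\ge1$,
\[
\|\partial_t^ju(t)\|_{H^2(\Omega)}\le Ct^{-j-\alpha}\E(t)
\quad\text{for $0\le j\le m$ and $0<t\le T$.}
\]
\end{theorem}
\begin{proof}
Extend the problem to $(0,2T)$ as before. Theorem~\ref{thm:main} with $m=1$ gives
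\[
t\|u'\|+t^{1-\alpha}\|v\|+t^{1-\alpha/2}\|\nabla v\|+t^{\alpha/2}\|\nabla u\|\le C\E(t).
\]
By the equation and \eqref{ell}, $\|v(t)\|_{H^2}\le Ct^{-1}\E(t)$. This bound is not
integrable at zero, so we estimate $\I^1v$ from the identity
\begin{multline*}
-\nabla\cdot\bigl(\kappa(0)\nabla\I^1v\bigr)=u_0-u\\
+\I^1\Bigl[g+\nabla\cdot\bigl((\kappa-\kappa(0))\nabla v-\vec Fv-\vec Gu\bigr)-av-bu\Bigr].
\end{multline*}
Since $\|\kappa(t)-\kappa(0)\|_{W^1_\infty}\le Ct^{\alpha/2}$, the bracket has norm at
most $CMt^{\eta-1}+Ct^{\alpha/2-1}\E(t)$. Hence $\|\I^1v(t)\|_{H^2}\le C\E(t)$.

Rescale as in the previous proof, but now take $X_0=L_2(\Omega)$,
$X_{1/2}=H^1_0(\Omega)$ and $X_1=H^2(\Omega)\cap H^1_0(\Omega)$, with
\[
\|w\|_{X_{1/2}}^2=\|w\|^2+\tau^\alpha\|\nabla w\|^2,\qquad
\|w\|_{X_1}^2=\|w\|^2+\tau^{2\alpha}\|w\|_{H^2}^2.
\]
The interpolation inequality follows from $\|\nabla w\|^2\le\|w\|\|\Delta w\|$, and
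$H^+$ gives the bounds on $\hat\A$ and $\hat\B$. If
$((i\xi)^\alpha+\hat\A(t))w=f\in L_2(\Omega)$ and $|\xi|\ge C$, then \eqref{coer} gives
$|\xi|^\alpha\|w\|+\|w\|_{X_{1/2}}\le C\|f\|$. Thus $\|w\|_{X_1}\le C\|f\|$ by
\eqref{ell}, which is~\eqref{res}. The estimates above, together with
$\I^1\hat v(t)=\tau^{-\alpha}(\I^1v)(\tau t)$, show that $D\le C\E(\tau)$.
Lemma~\ref{lem:int} now bounds $\hat u$ in $B^m_{\infty,1}(X_1)\subset C^m(X_1)$ near
$t=1$.
\end{proof}

Let $\dot H^\mu(\Omega)$ be the domain of $(-\Delta)^{\mu/2}$ under Dirichlet
conditions, with norm $\|\cdot\|_\mu$, and put
$\E_\mu(t)=t^{\alpha\mu/2}\|u_0\|_\mu+Mt^\eta$. The next result extends
\cite[Theorems 12 and 13]{MMAK}. In the fractional terms one must subtract $u_0$,
because $\partial_t^{1-\alpha}u_0=\omega_\alpha u_0$.

\begin{theorem}\label{thm:mu}
Let $u_0\in\dot H^\mu(\Omega)$ with $0\le\mu\le2$. Assume the hypothesis of either
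part of Theorem~\ref{thm:main}, or of Theorem~\ref{thm:H2}, with $H^+$ in place of
$H$ if $\mu>1$. Then the corresponding estimates for time derivatives of positive
integer order hold with $\E_\mu$ in place of $\E$. Moreover,
\[
\|u-u_0\|+t^{m-\alpha}\|\partial_t^{m-\alpha}(u-u_0)\|\le C\E_\mu(t).
\]
If $\mu\ge1$, the same bound holds for the gradients, multiplied by
$t^{\alpha/2}$.
\end{theorem}
\begin{proof}
By linearity we may take $g=0$ and $\vec h=0$. The case $\mu=0$ is already proved.
For $u_0\in H^1_0(\Omega)$, the function $u-u_0$ is the weak solution with zero
initial data and source $-\omega_\alpha\A u_0-\B u_0=\tilde g+\nabla\cdot\vec h_1$,
where
\[
\tilde g=-(\omega_\alpha a+b)u_0,\qquad
\vec h_1=\omega_\alpha(\kappa\nabla u_0-\vec Fu_0)-\vec Gu_0.
\]
These satisfy $H(\gamma,q)$ with $\eta=\alpha/2$ and $M=C\|u_0\|_1$, which gives the
case $\mu=1$. If $H^+$ holds and $u_0\in\dot H^2(\Omega)$, then the whole source takes
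values in $L_2(\Omega)$ and satisfies the hypothesis with $\eta=\alpha$ and
$M=C\|u_0\|_2$. This gives $\mu=2$. Interpolation of the linear maps concerned
completes the proof.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:sharp}
In both examples below we prescribe the solution, or a projection of it, and
solve for a coefficient. This strategy is also used for classical parabolic
equations in~\cite{Fackler,BMV}. We take $a=b=g=0$ and $\vec h=0$.

\begin{theorem}\label{thm:sharp}
Let $m\ge1$. For $s=0,1,2$ respectively, let $(\gamma,q_*,Y)$ be
\[
(m-1+\alpha/2,\,2,\,L_\infty),\qquad(m-1+\alpha,\,1,\,L_\infty),\qquad
(m-1+\alpha,\,1,\,W^1_\infty).
\]
For every $\Omega$ and every $q>q_*$, there are $u_0\in\dot H^2(\Omega)$ and a drift
$\vec F\in B^\gamma_{\infty,q}((0,T);Y)$ such that, with $\kappa=I$ and $\vec G=0$,
\[
\limsup_{t\uparrow T/2}\|\partial_t^mu(t)\|_{H^s(\Omega)}=\infty.
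\]
The same is true with $\vec G$, or a symmetric $\kappa$, as the only nonconstant
coefficient.
\end{theorem}
\begin{proof}
Let $u_0>0$ be a principal Dirichlet eigenfunction of $-\Delta$, with
eigenvalue~$\lambda$. Put $u^0=e_\lambda u_0$ and $v^0=\lambda^{-1}K_\lambda u_0$. Choose
a ball $U\Subset\Omega$ on whose closure $\nabla u_0\ne0$, and a nonzero real
$\zeta\in C_c^\infty(U)$. Let $\psi\in C_c^\infty(-2,2)$ equal $t^m/m!$ on $[-1,1]$.
Define
\[
\begin{array}{lll}
c_k=k^{-1/2},&L_k=2^{k\alpha/2},&\text{if $s=0$,}\\
c_k=k^{-1},&L_k=2^{2^j}\text{ for $2^j\le k<2^{j+1}$,}&\text{if $s=1,2$.}
\end{array}
\]
In each case $(c_k)\in\ell_q$ and $L_k\ge2^{k\alpha/2}$. For small $\delta>0$ and
large $k_0$, let
\[
Z=\delta\sum_{k\ge k_0}c_k2^{-km}L_k^{-1-s}\,\psi\bigl(2^k(t-T/2)\bigr)\,
\zeta(x)\sin(L_kx_1),\qquad W=\partial_t^{1-\alpha}Z.
\]
Both functions vanish for $t\le T/3$. Put $u=u^0+\partial_{x_1}Z$ and
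$v=v^0+\partial_{x_1}W$. Then $u=\I^{1-\alpha}v$ and
\[
u'-\Delta v+\nabla\cdot\vec\sigma=0,\qquad\text{where}\quad
\vec\sigma=\nabla\partial_{x_1}W-Z'\vec e_1.
\]

Each of $\partial_{x_1}Z$, $\partial_{x_1}W$, $\nabla\partial_{x_1}W$ and $Z'$ has the form
$\sum_k\Psi(2^k(t-T/2))y_k$. Here $\Psi$ is $\psi$, $\psi'$ or $\omega_\alpha*\psi'$,
and the choice of $L_k$ gives $\|y_k\|_Y\le C\delta c_k2^{-k\gamma}$. All derivatives
of $\Psi$ are bounded, so for an integer $n>\gamma$,
\[
\|\Delta_j[\Psi(2^k\,\cdot)]\|_{L_\infty}\le C\min(1,2^{(k-j)n}).
\]
By Young's inequality for sequences, all four functions have norm at most
$C\delta$ in $B^\gamma_{\infty,q}(Y)$. On $U\times(T/4,T)$ this space is a Banach
algebra, in which $u^0$, $v^0$ and $|\nabla v^0|^2$ are invertible. For small $\delta$,
so are $u$, $v$ and $|\nabla v|^2$. Thus $u$ solves \eqref{pde} with any one of the
choices
\[
\vec F=\frac{\vec\sigma}{v},\qquad\vec G=\frac{\vec\sigma}{u},\qquad
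\kappa=I-\frac{\vec\sigma\otimes\nabla v+\nabla v\otimes\vec\sigma}{|\nabla v|^2}
+\frac{\vec\sigma\cdot\nabla v}{|\nabla v|^4}\,\nabla v\otimes\nabla v,
\]
where the quotients are taken to be zero outside $U\times(T/4,T)$. These
coefficients lie in the required class, and $\kappa$ is close to~$I$.

At $t=T/2-2^{-l}$, the factor $\psi^{(m)}(2^k(t-T/2))$ equals $1$ for $k\le l$ and
$0$ for $k>l$. Since $\sum c_k/L_k<\infty$,
\[
\partial_{x_1}^s\partial_t^mu(t)=\delta\zeta\sum_{k=k_0}^lc_k
\sin\bigl(L_kx_1+(s+1)\pi/2\bigr)+O(1)\quad\text{in $L_2(U)$.}
\]
Group the terms with equal frequencies, and call the resulting coefficients
$C_j$. They are bounded, and $\sum C_j^2\to\infty$ as $l\to\infty$. The distinct
frequencies form a lacunary sequence. Integration by parts in the oscillatory
terms therefore shows that the squared norm of the sum is
$\tfrac12\delta^2\|\zeta\|^2\sum C_j^2+O(1)$.
\end{proof}

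The second example passes the solution through an infinite sequence of Fourier
modes. Transfers between modes are used, for a different purpose, by Krymskii,
Logunov and Pagano~\cite{KLP}. In the fractional problem the earlier modes persist
in the memory term. We remove them by a periodicity argument.

\begin{theorem}\label{thm:cascade}
Let $2/3<\alpha<1$, $d\ge2$ and $\Omega=(0,\pi)^d$. There are $T>0$, a Dirichlet
eigenfunction $u_0$, and a bounded, measurable, diagonal, uniformly elliptic
$\kappa(x,t)$ such that, with $\vec F=\vec G=0$,
\[
\limsup_{t\uparrow T}\|\nabla u(t)\|=\infty.
\]
\end{theorem}
\begin{proof}
Choose an integer $N\ge4$ with $N^{3-2/\alpha}>16$. For $k\ge0$, put $n_k=N^k$ and
$\ell_k=N^{-2k/\alpha}$. Let $t_0=1$, $t_{k+1}=t_k+\ell_k$, $J_k=(t_k,t_{k+1}]$ and
$T=\lim t_k$. At stage $k$, write $(x,y)=(x_1,x_2)$ if $k$ is even and
$(x,y)=(x_2,x_1)$ if $k$ is odd. Define
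\[
\phi_k=\sin(n_{k+1}x)\sin(n_ky)\prod_{i\ge3}\sin x_i,\qquad
c_k=\cos\bigl((N^2-1)n_ky\bigr).
\]
Let $\Pi_k$ be the orthogonal projection onto the sine modes whose frequency in
$x$ is a multiple of $n_{k+1}$ and whose frequency in $y$ is a multiple of~$n_k$.
In the coordinates of stage $k$, the projection $\Pi_{k+1}$ selects multiples of
$n_{k+1}$ in $x$ and of $N^2n_k$ in~$y$. Since
$2\sin z\cos(N^2-1)z=\sin N^2z-\sin(N^2-2)z$,
\begin{equation}\label{proj}
\Pi_{k+1}\Pi_k=\Pi_{k+1},\qquad\Pi_{k+1}\phi_k=0,\qquad
\Pi_{k+1}(2c_k\phi_k)=\phi_{k+1}.
\end{equation}

Take $u_0=\phi_0$, with eigenvalue $\lambda$. Put $A_k=16^{-k}K_\lambda(2)/\lambda$ and
$Q_{k+1}=\Gamma(1+\alpha)A_{k+1}n_k^2$, and define the amplitudes
\[
f_0=K_\lambda/\lambda-4Q_1\I^\alpha\mathbf 1_{J_0},\qquad
f_k=\I^\alpha\bigl(Q_k\mathbf 1_{J_{k-1}}-4Q_{k+1}\mathbf 1_{J_k}\bigr)\quad(k\ge1).
\]
On $J_k$ we have $0\le f_{k+1}\le A_{k+1}$. For $k\ge1$ we also have, on $J_k$,
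\[
A_k\ge f_k\ge Q_k\omega_{1+\alpha}(\ell_{k-1})-(Q_k+4Q_{k+1})\omega_{1+\alpha}(\ell_k)
=\bigl(1-N^{-2}-\tfrac14\bigr)A_k.
\]
Let $\Theta_k=f_k+2f_{k+1}c_k$ and $W_k=\Theta_k\phi_k$. For $k\ge1$ it follows that,
on~$J_k$,
\[
\tfrac12A_k\le\Theta_k\le2A_k,\qquad
-\frac{\partial_t^\alpha W_k}{W_k}=\frac{(4-2c_k)Q_{k+1}}{\Theta_k}.
\]
For $k=0$, we have $A_0/2\le\Theta_0\le C$, and the numerator has the additional
positive term $K_\lambda$. Using also $|\sin jz|\le j|\sin z|$ to estimate
$\nabla\phi_k\cdot\nabla\Theta_k/\phi_k$, we obtain
\[
cn_k^2\le-\frac{\partial_t^\alpha W_k}{W_k}\le Cn_k^2,\qquad
\Bigl|\frac{\Delta W_k}{W_k}\Bigr|\le Cn_k^2\quad\text{on $J_k$,}
\]
with positive $c$ and $C$ independent of~$k$. Hence, for a small $\delta>0$
independent of $k$, the function
\[
\rho_k=\frac{\delta\Delta W_k-\partial_t^\alpha W_k}{n_{k+1}^2W_k}
\]
satisfies $0\le\rho_k\le C$ on $J_k$. It depends only on $y$ and $t$, and it is even
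and $(2\pi/n_k)$-periodic in~$y$.

Set $\kappa=I$ for $t\le1$, and $\kappa=\delta I+\rho_k\,\vec e_x\otimes\vec e_x$ on
$J_k$. This matrix is bounded and uniformly elliptic. Because
$\partial_x^2W_k=-n_{k+1}^2W_k$, we have $\partial_t^\alpha W_k+\A W_k=0$ on~$J_k$. The
symmetries of $\rho_k$ imply that $\A(t)$ commutes with $\Pi_k$ for $t\in J_k$.

Let $u=\I^{1-\alpha}v$ be the weak solution. We claim that
\begin{equation}\label{ind}
\Pi_kv=f_k\phi_k\quad\text{on $(0,t_k]$, for every $k\ge0$.}
\end{equation}
This holds for $k=0$, since $\kappa=I$ on $(0,1]$. Assume it for~$k$. As $f_{k+1}$
vanishes on $(0,t_k]$, so does $z=\Pi_kv-W_k$. On $J_k$ we have
$\partial_t^\alpha z+\A z=0$, and $\I^{1-\alpha}z$ is absolutely continuous in
$H^{-1}(\Omega)$ on $[0,t_{k+1}]$. Thus $\I^{1-\alpha}z$ is a weak solution on
$(0,t_{k+1})$ with zero data, and $z=0$ by Theorem~\ref{thm:exist}. Applying
$\Pi_{k+1}$ and using \eqref{proj} proves \eqref{ind} for $k+1$.

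From \eqref{ind}, $\Pi_{k+1}u(t_{k+1})=Q_{k+1}\ell_k\phi_{k+1}$. Therefore
\[
\|\nabla u(t_{k+1})\|\ge n_{k+2}Q_{k+1}\ell_k\|\phi_0\|
\ge c\bigl(N^{3-2/\alpha}/16\bigr)^k\to\infty.\qedhere
\]
\end{proof}

\appendix
\section{Further technical lemmas}
Both results below were used in the proof of Lemma~\ref{lem:int}. In them,
$J=(1/2,2)$, the function $v\in L_1((0,2);X_0)$ is extended by zero,
$u=\I^{1-\alpha}v$, and the constants are uniform for $0<\alpha<1$.

\begin{lemma}\label{lem:I}
If $J'\Subset J''\Subset J$ and $s>0$, then
\[
\|u\|_{B^{s+1-\alpha}_{p,q}(J';X_1)}\le C\bigl(\|v\|_{B^s_{p,q}(J'';X_1)}
+\|\I^1v\|_{L_\infty((0,2);X_1)}\bigr).
\]
The same holds with $L_p$ in place of both Besov spaces.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(J'')$ equal one near $\overline{J'}$. For $t\in J'$,
integration by parts gives
\[
\I^{1-\alpha}\bigl((1-\chi)v\bigr)(t)
=-\int_0^t\partial_r\bigl[\omega_{1-\alpha}(t-r)(1-\chi(r))\bigr]\,\I^1v(r)\,dr.
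\]
The kernel is smooth there, so every derivative of this function is bounded by
$C\|\I^1v\|_{L_\infty(X_1)}$. In $\I^{1-\alpha}(\chi v)$ we may cut off
$\omega_{1-\alpha}$ smoothly for $t\ge2$ without changing the values on~$J'$. The
resulting kernel is uniformly bounded in $L_1$. Its Fourier transform is smooth,
and at infinity it differs from $(i\xi)^{\alpha-1}$ by a function that decays
rapidly with all its derivatives. It is thus a symbol of order $\alpha-1$,
uniformly in~$\alpha$.
\end{proof}

The last lemma is the fractional Leibniz formula with a remainder.

\begin{lemma}\label{lem:leib}
For $\chi\in C_c^\infty(J)$, $n\ge2$ and $2\le p\le\infty$, we have, in the sense of
distributions on $\R$,
\[
\partial_t^\alpha(\chi v)=\chi u'+\sum_{j=1}^n\binom\alpha j\chi^{(j)}\I^{j-1}u+Rv,
\qquad\|Rv\|_{W^{n-1}_p(\R;X_0)}\le C\|v\|_{L_1(X_0)}.
\]
\end{lemma}
\begin{proof}
Differentiating $\I^{1-\alpha}(\chi v)-\chi u$ gives
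\[
\partial_t^\alpha(\chi v)-\chi u'
=\int_0^t\omega_{-\alpha}(t-r)\bigl(\chi(r)-\chi(t)\bigr)v(r)\,dr.
\]
Expand $\chi(r)$ about $t$ to order $n$, and use
$\omega_{-\alpha}(z)(-z)^j/j!=\binom\alpha j\omega_{j-\alpha}(z)$ and
$\I^{j-\alpha}v=\I^{j-1}u$. The remainder has kernel
$\rho(t,r)(t-r)_+^{n-\alpha}/\Gamma(-\alpha)$ with $\rho$ smooth. This kernel vanishes
for $t\le1/2$ and equals $\omega_{-\alpha}(t-r)\chi(r)$ for $t\ge2$. Its
$t$-derivatives of order at most $n-1$ are therefore bounded by $C(1+|t|)^{-1}$,
uniformly for $0<r<2$, and the estimate follows.
\end{proof}

\end{document}
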